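\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\st}{st}

\title{Real and complex Nash groups}
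\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the connected real and complex Nash groups, over an arbitrary real closed field, in terms of algebraic groups. We first show that every simply connected locally $\C$-Nash group is the universal covering of a complex algebraic group, which Baro, de Vicente and Otero proved for abelian groups. We then prove that the universal covering of any connected semialgebraic group embeds as an open subgroup in that of an algebraic group, answering a question of Barriga. Finally, we determine which open subgroups and which fundamental groups occur, and we compute all homomorphisms. This describes semialgebraic groups up to semialgebraic isomorphism, as proposed by Hrushovski and Pillay.
\end{abstract}
\maketitle

\section{Introduction}

Nash groups are groups whose underlying manifold and operations are both smooth and semialgebraic. By a theorem of A.\,Pillay \cite{Pillay}, they are the same as the groups definable in a real closed field. J.J.\,Madden and C.M.\,Stanton \cite{MS} listed those of dimension one over $\R$ by passing to universal coverings, which belong to the locally Nash category of M.\,Shiota \cite{Shiota}. E.\,Hrushovski and A.\,Pillay \cite{HP1,HP2} proved that a connected Nash group is locally isomorphic to an algebraic group, and isogenous to the identity component of one if it is affine. Many Nash groups are not affine, for instance $[0,1)$ with addition modulo $1$, or the example in \cite[2.10]{CP}. The introduction of \cite{HP2} proposes the problem of describing all semialgebraic groups over real closed fields, up to semialgebraic isomorphism, starting from algebraic groups.

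The complex locally Nash category is due to E.\,Baro, J.\,de\,Vicente and M.\,Otero. Their main theorem \cite[Thm.\,5.10]{BDO} says that a simply connected \emph{abelian} locally $\C$-Nash group is the universal covering of an algebraic group. Y.\,Bao, Y.\,Chen and W.\,Hu \cite{BCH} classified the connected \emph{abelian} locally Nash groups over $\R$ and decided which of them are Nash. Over other real closed fields a local isomorphism may be defined only on an infinitesimal neighbourhood, and the usual monodromy argument fails. There, E.\,Barriga \cite{Bar1,Bar2} embedded the universal covering of a \emph{definably compact} semialgebraic group in that of an algebraic group. She asked whether compactness can be dropped for abelian groups \cite[Question\,1.3]{Bar2}.

In this paper we assume neither commutativity nor compactness. We first extend the theorem of \cite{BDO} to all simply connected locally $\C$-Nash groups (Theorem\,\ref{local}). Next, we answer Barriga's question affirmatively for all connected semialgebraic groups (Theorem\,\ref{embedding}). Our main result is the classification of the connected real and complex Nash groups, together with their homomorphisms, over every real closed field (Theorem\,\ref{main}).

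For $\K=\R$ or $\C$ the answer is the following (Corollary\,\ref{classical}). Connected $\K$-Nash groups correspond to triples $(H,N,\Gamma)$, taken up to isogeny, where
\begin{itemize}
\item $H$ is a connected algebraic group over $\K$, with centre $Z$;
\item $N\supseteq[H,H]$ is a connected real algebraic subgroup such that $N/[H,H]$ is a product of copies of the real groups $\Ga$ and $\Gm$, and $(H/NZ)(\R)$ is compact;
\item $\Gamma$ is a central subgroup of the universal covering $\wt H$ of $H(\K)^0$ which maps isomorphically onto a discrete cocompact subgroup of $Z(\wt H)/\wt T$, where $T=(N\cap Z)^0$.
\end{itemize}
The underlying locally $\K$-Nash group is $\wt H/\Gamma$, and $N$ records which unbounded subsets are semialgebraic. In particular, we decide which connected locally $\K$-Nash groups come from $\K$-Nash groups (Corollary\,\ref{which}). Over a non-archimedean field the construction involves one more choice, that of a subgroup of $\wt{H/N}$ generated by a compact connected neighbourhood of the identity. We call it a scale. We do not give a normal form for scales, but we show that the scale is determined by the rest of the data, so it plays no role in the isomorphism problem.

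The local statement from which we start (Proposition\,\ref{germ}) is Theorem\,A of \cite{HP1} in the real case. As noted in \cite{BDO}, statements of this kind may also follow from D.\,Perrin's work on henselian groups \cite{Perrin}. We include a short direct proof which covers both cases. The main new step is Proposition\,\ref{develop}: a local homomorphism with values in an \emph{algebraic} group always extends to the universal covering, however small its domain. To show that every scale occurs we rely on a theorem of E.\,Baro, P.\,Eleftheriou and Y.\,Peterzil \cite{BEP}.

\smallskip
\emph{Throughout, $R$ is a real closed field and $\K$ is $R$ or $R(i)$. A $\K$-Nash map is a semialgebraic $C^\infty$ map with $\K$-linear differentials. A $\K$-Nash group has a finite $\K$-Nash atlas, and its operations and homomorphisms are $\K$-Nash, in particular semialgebraic. ``Nash'' means $R$-Nash. Connectedness, compactness and paths are meant in the semialgebraic sense, except that algebraic groups are called connected when they are so in the Zariski topology. Locally $\K$-Nash groups are those of \cite{BDO}, and are considered only for $R=\R$.}

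\section{Locally $\K$-Nash groups and algebraic groups}

Taylor expansion identifies the $\K$-Nash germs at $0\in\K^n$ with the series in $\K[[x]]$ which are algebraic over $\K(x)$ (see \cite[\S8.1]{BCR}; for $R(i)$ take real and imaginary parts). Let $F$ be the fraction field of this ring, and let $F_{x,y}$ be the analogous field in two $n$-tuples of variables. For a subfield $A$ of $F$ we write $A_x$ and $A_y$ for its two copies in $F_{x,y}$. Juxtaposition denotes the compositum. The fields $F_x$ and $F_y$ are linearly disjoint over $\K$, and $F_{x,y}$ lies in the fraction field of $F_x[[y]]$.

\begin{lemma}\label{descent}
Let $A,B$ be subfields of $F$ containing $\K$. If $u\in F_xB_y$ belongs to $A_x[[y]]$, then $u\in A_xB_y$.
\end{lemma}
\begin{proof}
Write $u\sum_j q_j(x)b_j(y)=\sum_j p_j(x)b_j(y)$, where $p_j,q_j\in F$, $q_1\ne0$, and the $b_j\in B$ are linearly independent over $\K$. Choose an $A$-linear map $\lambda:F\to A$ with $\lambda(q_1)\neq0$. After multiplying by a common denominator of the $b_j$ we have an identity in $F_x[[y]]$, and we apply $\lambda$ to its coefficients. This gives $u\sum_j\lambda(q_j)(x)b_j(y)=\sum_j\lambda(p_j)(x)b_j(y)$. The sum on the left is not zero, by linear disjointness.
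\end{proof}

The first step of the next proof is a non-commutative form of the classical symmetric function argument for addition theorems (compare \cite{AAT}).

\begin{proposition}\label{germ}
Let $G$ be a $\K$-Nash or locally $\K$-Nash group. There are a connected algebraic group $H$ over $\K$ and a $\K$-Nash local isomorphism from $G$ to $H(\K)$.
\end{proposition}
\begin{proof}
In a chart centred at the identity, the product $xy$ and the inverse $x^{-1}$ are $\K$-Nash germs. Let $X_i$ and $Y_i$ be the left and right invariant vector fields equal to $\partial/\partial x_i$ at $0$. Their coefficients are $\K$-Nash germs. Consider the field
\[
F':=\{g\in F\mid g(xy)\in F_xF_y\}.
\]
It is stable under the inversion $g(x)\mapsto g(x^{-1})$. It is also stable under the $X_i$ and the $Y_i$, since $(X_ig)(xy)=X_i^y(g(xy))$ and $(Y_ig)(xy)=Y_i^x(g(xy))$. Here the superscript indicates the variable.

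\smallskip
\emph{Step} 1. We show that $F$ is algebraic over $F'$. The derivations $\Theta_i:=X_i^x-Y_i^y$ of $F_{x,y}$ preserve $F_xF_y$ and annihilate $w:=xy$. In the coordinates $(x,w)$ they become the $X_i^x$, so their common kernel is $\{g(xy)\mid g\in F\}$. Given $f\in F$, let $P$ be the monic minimal polynomial of $f(xy)$ over $F_xF_y$. Applying $\Theta_i$ to $P(f(xy))=0$ we see, by minimality, that $\Theta_i$ annihilates the coefficients of $P$. These are therefore of the form $g_j(xy)$ with $g_j\in F'$, and $\sum_jg_jf^j=0$.

\smallskip
\emph{Step} 2. Let $L_0\sub F$ be a finite extension of $\K(x)$ which is stable under inversion and contains the coefficients of the $X_i,Y_i$ and a transcendence basis of $F'$. Being algebraic over $\K(x)$, it is stable under partial derivatives. So $L:=L_0\cap F'$ is finitely generated, has transcendence degree $n$, and is stable under inversion and under the $X_i,Y_i$.

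Let $g\in L$. If $q$ is a denominator of $g$, then $q(xy)\in F_x[[y]]$ has constant term $q(x)\ne0$. Hence $g(xy)\in F_x[[y]]$. Its coefficients are $\K$-linear combinations of the elements $X_{i_1}\cdots X_{i_k}g$, so $g(xy)\in L_x[[y]]$. Similarly $g(xy)\in L_y[[x]]$. Lemma\,\ref{descent} gives $g(xy)\in L_xF_y$ and then, exchanging the variables, $g(xy)\in L_xL_y$.

\smallskip
\emph{Step} 3. As $\K$ is algebraically closed in $F$, the field $L$ is the function field of a geometrically irreducible variety $V$ over $\K$. By Step 2, $g\mapsto g(xy)$ defines an associative rational law $V\times V\dashrightarrow V$. From $x=(xy)y^{-1}$ and $y=x^{-1}(xy)$ we see that any two of the fields $L_x$, $L_y$ and $\{g(xy)\mid g\in L\}$ generate $L_xL_y$. Thus the law is a birational group law, and by Weil's theorem \cite[p.\,375]{Weil} we may take $V$ to be an algebraic group $H$ over $\K$.

The inclusion $L\sub F$ is a point $\phi\in H(F)$ with $\phi(xy)=\phi(x)\phi(y)$. It defines a $\K$-Nash map on a dense open subset of a neighbourhood of $0$. For $a$ in that subset and close to $0$, the formula $\phi(x)=\phi(xa)\phi(a)^{-1}$ extends $\phi$ to a local homomorphism near $0$. Its rank is constant, and it equals $n=\dim H$ because $F$ is algebraic over $L$.
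\end{proof}

Let $H_1,H_2$ be connected algebraic groups over $\K$. A \emph{virtual homomorphism} $f:H_1\to H_2$ is a connected algebraic subgroup $B$ of $H_1\times H_2$, defined over $\K$, whose projection to $H_1$ is an isogeny. These are the morphisms of algebraic groups up to isogeny. We denote by $\wt H$ the universal covering of $H(\K)^0$. Since $\wt B=\wt H_1$, a virtual homomorphism induces a homomorphism $\wt f:\wt H_1\to\wt H_2$. The following is the argument of \cite[\S2]{HP2} and \cite[Thm.\,4.3]{BDO}.

\begin{lemma}\label{virtual}
Every germ of $\K$-Nash local homomorphism from $H_1(\K)$ to $H_2(\K)$ is induced by a unique virtual homomorphism.
\end{lemma}
\begin{proof}
Let $B$ be the Zariski closure of the graph over a connected neighbourhood of the identity. By the identity principle $B$ is irreducible and independent of the neighbourhood. Hence it is stable under products and inverses. Its dimension is $\dim H_1$, since $\K$-Nash germs are algebraic, and it dominates $H_1$. So $B\to H_1$ is an isogeny. Any virtual homomorphism inducing the germ contains $B$, hence equals it.
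\end{proof}

\begin{theorem}\label{local}
Let $\K$ be $\R$ or $\C$. The functor $H\mapsto\wt H$ is an equivalence from connected algebraic groups over $\K$, with virtual homomorphisms, to simply connected locally $\K$-Nash groups.

The connected locally $\K$-Nash groups are the quotients $\wt H/\Gamma$ by discrete central subgroups. The homomorphisms $\wt H_1/\Gamma_1\to\wt H_2/\Gamma_2$ correspond to the virtual homomorphisms $f$ with $\wt f(\Gamma_1)\sub\Gamma_2$.
\end{theorem}
\begin{proof}
Universal coverings and discrete quotients of locally $\K$-Nash groups are locally $\K$-Nash \cite[Prop.\,3.7, Rem.\,3.8]{BDO}, and so is any homomorphism which is $\K$-Nash near the identity \cite[Prop.\,3.3]{BDO}. By the monodromy theorem, the local isomorphism of Proposition\,\ref{germ} extends to an isomorphism $\wt G\to\wt H$. A homomorphism of connected Lie groups is determined by its germ, so the rest follows from Lemma\,\ref{virtual}.
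\end{proof}

\section{Universal coverings of Nash groups}

The locally Nash structure does not see which unbounded sets are semialgebraic. To keep track of them we fix a sufficiently saturated real closed extension $\Omega$ of $R$, and \emph{we identify each semialgebraic set over $R$ with its set of $\Omega$-points}. A \emph{locally semialgebraic group} is a countable increasing union of semialgebraic sets on which the operations are semialgebraic. Such groups, their homomorphisms and their semialgebraic generating sets are taken over $R$. By \emph{saturation} we mean that a countable semialgebraic cover of a semialgebraic set, with any parameters in $\Omega$, has a finite subcover. By \emph{transfer} we mean the Tarski--Seidenberg principle.

A subset of a locally semialgebraic group $\CG$ is \emph{small} if it lies in a semialgebraic subset of $\CG$. A subgroup $\Gamma$ is a \emph{lattice} of $\CG$ if it meets each small set in a finite set and $\CG=X\Gamma$ for some small $X$.

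\begin{fact}\label{covers}
Let $G$ be a connected Nash group.

\noindent$(1)$ \cite{DK,EE} There is a locally semialgebraic universal covering $p:\wt G\to G$, with the usual lifting properties. It is trivial over the members of a finite open semialgebraic cover. The group $\wt G$ is generated by a connected semialgebraic neighbourhood of the identity, and $\ker p=\pi_1(G)$ is a finitely generated central lattice consisting of $R$-points.

\noindent$(2)$ If $M$ is a connected normal semialgebraic subgroup, then the sequence $1\to\wt M\to\wt G\to\wt{G/M}\to1$ is exact.

\noindent$(3)$ If $G$ is abelian, then $\wt G$ is divisible and torsion-free.

\noindent$(4)$ \cite{EO} If $G$ is abelian, compact and of dimension $r$, then $\pi_1(G)\cong\Z^r$ and $H^*(G;\Q)$ is the exterior algebra on $H^1(G;\Q)$.
\end{fact}

For (2), use the homotopy sequence of the fibration $G\to G/M$ \cite[\S2]{BMO} and the vanishing of $\pi_2(G/M)$. The latter holds because, by Hardt triviality, a Nash group is semialgebraically homeomorphic to one defined over the real algebraic numbers, and so has the homotopy groups of a Lie group. For (3), multiplication by a positive integer is a finite covering of $G$, so it lifts to an automorphism of $\wt G$.

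An algebraic group $H$ over $R(i)$ will also be regarded as one over $R$, by restriction of scalars. For connected $H$ we put $H^+:=H(\Omega)^0$, and $\wt H$ now denotes the universal covering of $H^+$. If $R=\R$, its real points form the Lie group of Section 2. The centre $Z(\wt H)$ is the kernel of $\Ad$, that is, the preimage of the centre of $H$. If $N$ is a connected normal algebraic subgroup, then $H^+/N^+\to(H/N)^+$ is a finite covering, so $\wt H/\wt N=\wt{H/N}$.

By a \emph{connected open subgroup} of $\wt G$ we mean a subgroup generated by a connected semialgebraic neighbourhood of the identity.

\begin{lemma}\label{index}
A connected open subgroup $\CG$ of $\wt G$ has no proper locally semialgebraic subgroup $\CG'$ of countable index.
\end{lemma}
\begin{proof}
Let $X$ be a connected generating neighbourhood. By saturation, $X$ is covered by finitely many translates of a semialgebraic subset of $\CG'$. So $\CG'$ has interior points and is open. Its cosets cut $X$ into finitely many relatively open semialgebraic pieces, whence $X\sub\CG'$.
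\end{proof}

The usual homogenisation of a quasi-morphism describes all the lattices of an abelian group once one of them is known.

\begin{lemma}\label{rho}
Let $\CG$ be an abelian locally semialgebraic group which has a finitely generated lattice. There is a canonical homomorphism $\rho$ from $\CG$ to a finite-dimensional $\R$-vector space $E$ such that:

\noindent$(1)$ A subset of $\CG$ is small if and only if its image is bounded.

\noindent$(2)$ A subgroup $\Gamma$ satisfies $\CG=Y+\Gamma$ for some small $Y$ if and only if $\rho(\Gamma)$ spans $E$. It is a lattice if and only if $\rho$ maps it with finite kernel onto a discrete cocompact subgroup of $E$.

\noindent$(3)$ Some lattice consists of $R$-points.
\end{lemma}
\begin{proof}
Write $\CG=X+\Lambda$ with $X$ semialgebraic and $\Lambda$ a finitely generated lattice, and put $E:=\Lambda\otimes\R$. Choose $\lambda(g)\in\Lambda$ with $g-\lambda(g)\in X$. The differences $\lambda(g+h)-\lambda(g)-\lambda(h)$ lie in the finite set $\Lambda\cap(X+X-X)$. Hence $\rho(g):=\lim_k2^{-k}\lambda(2^kg)$ exists in $E$. The map $\rho$ is additive, stays at bounded distance from $\lambda$, and is the natural map on $\Lambda$. A set $Y$ is small if and only if $\lambda(Y)$ is finite. This gives (1), and (2) follows from (1).

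A homomorphism $\CG\to\R$ which is bounded on small sets and vanishes on $\Lambda$ is bounded, hence zero. So $E^*$ is the space of all homomorphisms bounded on small sets, and $\rho$ is canonical.

For (3), take $X$ over $R$, symmetric, and containing $0$ and generators of $\Lambda$. There is a finite $S\sub X+X+X$ with $X+X\sub X+S$, and by transfer we can choose it among the $R$-points. Then $\CG=X+\langle S\rangle$, so $\rho(S)$ contains a basis of $E$.
\end{proof}

The next result fails for a general Nash target. For example, the obvious local isomorphism from $(R,+)$ to $[0,1)$ modulo $1$ has no semialgebraic extension.

\begin{proposition}\label{develop}
Let $G$ be a connected Nash group and $H$ a connected algebraic group over $R$. Every Nash local homomorphism $\phi$ from $G$ to $H^+$ is the germ of a locally semialgebraic homomorphism $\delta:\wt G\to\wt H$.
\end{proposition}
\begin{proof}
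Call a map $s$ from an open subset of $G$ or $\wt G$ to $H^+$ a \emph{solution} if it is locally semialgebraic and, for each $g$ in its domain, $s(gx)=s(g)\phi(x)$ for all $x$ near the identity $e$. If $s,s'$ are solutions, then $s'(g)s(g)^{-1}$ is locally constant. So two solutions on a connected set differ by a constant left factor.

Let $n=\dim G$. By \cite{Wilkie}, $G$ is a finite union of open sets $U$, each contained in a chart and semialgebraically homeomorphic to a ball. We claim that there is a solution on each such $U\sub\Omega^n$. For $(g,h)\in U\times H^+$, the map
\[
s_{g,h}(x):=h\,\phi(g^{-1}x)
\]
is a solution on a connected open neighbourhood $W_g\sub U$ of $g$ which does not depend on $h$. Fix an $R$-point $g_0\in U$, and let $Y\sub\mathbb A^n\times H$ be the Zariski closure of the graph of $s_{g_0,e}$. It has dimension $n$. Put
\[
\Sigma:=\{(g,h)\in U\times H^+\mid\text{near $(g,h)$, the graph of $s_{g,h}$ lies in $Y$}\}.
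\]
This is a non-empty semialgebraic subset of $Y$.

For fixed $g$, the graphs of the maps $s_{g,h}$ partition $W_g\times H^+$. If $(g',h')$ lies on the graph of $s_{g,h}$, then $s_{g',h'}=s_{g,h}$ near $g'$. So, by the identity principle, each of these graphs is contained in $\Sigma$ or disjoint from it. As $\dim\Sigma\le n$, only finitely many are contained in $\Sigma$. Thus $\Sigma\to U$ is locally trivial with finite fibres. Since $U$ is a ball, each connected component of $\Sigma$ maps homeomorphically onto $U$: this is true over $\R$, and it transfers. The resulting section agrees locally with some $s_{g,h}$, which proves the claim.

Let $s_j$ be solutions on the sets $U_j$ of the cover. The finitely many values of the maps $s_js_k^{-1}$ generate a countable group, and the germs of the $cs_j$, with $c$ in that group, form a locally semialgebraic covering of $G$. Lifting $p$ to this covering we obtain a solution $\Phi:\wt G\to H^+$, which we normalise by $\Phi(e)=e$. For $g\in\wt G$, the solutions $x\mapsto\Phi(gx)$ and $x\mapsto\Phi(g)\Phi(x)$ agree at $e$, hence everywhere. So $\Phi$ is a homomorphism, and we let $\delta$ be its lift.
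\end{proof}

\begin{lemma}\label{commutator}
If $H$ is a connected algebraic group and $D=[H,H]$, then the abstract commutator subgroup of $\wt H$ is $\wt D$.
\end{lemma}
\begin{proof}
That subgroup is locally semialgebraic and lies in $\wt D$. By Lemma\,\ref{index}, it suffices to show that $M:=[H^+,H^+]$ equals $D^+$. Since $H$ is the product of its largest connected linear subgroup and its connected centre \cite{Ros}, we may assume that $H$ is linear. Let $U$ be its unipotent radical. Passing to a quotient, we may also assume that no non-trivial algebraic subgroup of $U$ over $\Omega$, normal in $H$, has all its points in $M$.

The centre $V$ of $U$ is a vector group. Its subspace $\sum_{h\in H^+}(\Ad(h)-1)V$ is normal and lies in $M$, so $V$ is central in $H$. For $u\in U^+$, the map $v\mapsto[u,v]$ is an algebraic homomorphism from the second centre of $U$ to $V$. Its image is central and lies in $M$, so it is trivial. Hence $U=V$ is central, and $D$ is semisimple. Then $D$ is defined over the real algebraic numbers. A connected semisimple Lie group with finite centre is perfect and, by the decomposition $KAK$, has finite commutator width. By transfer, $D^+$ is perfect.
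\end{proof}

\begin{theorem}\label{embedding}
Let $G$ be a connected $\K$-Nash group. There are a connected algebraic group $H$ over $\K$ and a locally semialgebraic isomorphism $\delta$, which is $\K$-Nash in charts, from $\wt G$ onto a connected open subgroup $\CU$ of $\wt H$. Moreover, $\CU Z(\wt H)=\wt H$ and $\wt{[H,H]}\sub\CU$.
\end{theorem}
\begin{proof}
Take any local isomorphism $\phi$ as in Proposition\,\ref{germ}. Let $\delta$ be its extension and $\CU:=\delta(\wt G)$. Identify the Lie algebras by means of $d\phi$, so that $\Ad\circ\,\delta=\Ad$. Then $\Ad(G)$ is an open semialgebraic subgroup of the connected group $Q:=\Ad(H^+)$, hence it is $Q$. Therefore $\CU Z(\wt H)=\wt H$, and $\CU$ contains $[\CU,\CU]=[\wt H,\wt H]=\wt{[H,H]}$.

It remains to prove that $\delta$ is injective; the inverse is then locally semialgebraic by saturation. Let $C$ and $C'$ be the identity components of the centres of $G$ and $H^+$. Both $G/C$ and $H^+/C'$ are finite coverings of $Q$. By Fact\,\ref{covers}.(2), $\wt C$ and $\wt{C'}$ are the kernels of the lifts $\wt G\to\wt Q$ and $\wt H\to\wt Q$ of $\Ad$. The first lift is the composition of $\delta$ with the second, so $\delta^{-1}(\wt{C'})=\wt C$.

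Thus $\ker\delta$ is the kernel of a homomorphism $\wt C\to\wt{C'}$ of $\Q$-vector spaces. Let $x\in\ker\delta$. The set $\{x/k\mid k\ge1\}$ lies in $\ker\delta$, and it is small by Lemma\,\ref{rho} applied to $\wt C$. As $\delta$ is locally injective, $\ker\delta$ meets each semialgebraic set in a discrete semialgebraic set, which is finite. Hence $x=0$.
\end{proof}

For the converse we have to produce finite atlases.

\begin{lemma}\label{colour}
Let $X$ be a locally closed semialgebraic set, and let $\CE\sub X\times X$ be a closed semialgebraic equivalence relation whose projection to $X$ is a local homeomorphism. Then $X$ is a finite union of open semialgebraic sets, each meeting every class at most once.
\end{lemma}
\begin{proof}
We may assume that $X$ is closed in $\Omega^m$. The classes are discrete, so they have at most $k$ elements, for some $k$. Choose $mk+1$ points $a_i\in R^m$, no $m+1$ of them on a hyperplane. Let $W_{ij}$ be the set of those $x$ such that exactly $j$ points in the class of $x$ are nearer to $a_i$ than $x$, and no other point of the class is at the same distance as $x$. Each $W_{ij}$ meets every class at most once. The hyperplanes bisecting $x$ and the other points of its class miss some $a_i$, so the $W_{ij}$ cover $X$.

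Let $x\in W_{ij}$. The points of its class extend to continuous local sections of $\CE$. As $\CE$ is closed in $\Omega^{2m}$, for $x'$ near $x$ these sections give all the points in the class of $x'$ at distance at most $|x-a_i|+1$ from $a_i$. So $W_{ij}$ is open.
\end{proof}

\begin{proposition}\label{quotient}
Consider triples $(H,\CU,\Gamma)$, where $H$ is a connected algebraic group over $\K$, $\CU$ is a connected open subgroup of $\wt H$, and $\Gamma$ is a central lattice of $\CU$ consisting of $R$-points.

\noindent$(1)$ The quotient $\CU/\Gamma$ is a connected $\K$-Nash group.

\noindent$(2)$ The $\K$-Nash homomorphisms $\CU_1/\Gamma_1\to\CU_2/\Gamma_2$ correspond bijectively to the virtual homomorphisms $f:H_1\to H_2$ with $\wt f(\CU_1)\sub\CU_2$ and $\wt f(\Gamma_1)\sub\Gamma_2$.

\noindent$(3)$ The projection $q:\CU\to\CU/\Gamma$ is the universal covering.
\end{proposition}
\begin{proof}
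(1) Cover $H$ by finitely many affine open sets with \'etale maps to an affine space. Lemma\,\ref{colour}, applied to the fibres of these maps, gives a finite $\K$-Nash atlas of $H^+$. Write $\CU=X\Gamma$ with $X\sub\CU$ open and semialgebraic. Then $X$ is a finite union of open semialgebraic sets which $p$ maps injectively into charts. On each of them, the relation $x^{-1}y\in\Gamma$ is a finite disjoint union of graphs of translations. By the lemma we can subdivide them so that $q$ is injective on each piece.

We take the images of these pieces as charts. The changes of charts and the operations are given by those of $\wt H$, composed with translations by finitely many elements of $\Gamma$. So they are $\K$-Nash. Connectedness follows from Lemma\,\ref{index}.

(2) Such an $f$ clearly induces a $\K$-Nash homomorphism, which determines $f$. Conversely, let $\alpha$ be a $\K$-Nash homomorphism, and let $f$ be the virtual homomorphism given by its germ. On the locally semialgebraic group
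\[
\CF:=\{(u_1,u_2)\in\CU_1\times\CU_2\mid\alpha q_1(u_1)=q_2(u_2)\}
\]
consider the map $\theta(u_1,u_2):=\wt f(u_1)u_2^{-1}$. Its fibres are the cosets of the subgroup $\CF':=\theta^{-1}(e)$, which is open in $\CF$. So $\theta$ is locally constant, and takes finitely many values on each semialgebraic set. Hence $\CF'$ has countable index in $\CF$, and by Lemma\,\ref{index} it projects onto $\CU_1$. This means that $\wt f(\CU_1)\sub\CU_2$ and $q_2\wt f=\alpha q_1$ on $\CU_1$.

(3) Let $G=\CU/\Gamma$, and apply the proof of Theorem\,\ref{embedding} to the given local isomorphism with $H^+$. We get a second presentation $G=\delta(\wt G)/\delta(\pi_1(G))$. By (2), applied to the identity of $G$ in both directions, the two presentations coincide.
\end{proof}

\section{Scales of abelian algebraic groups}

In this section algebraic groups are connected, abelian and defined over $R$. Such a group is \emph{split} if it is isomorphic to some $\Ga^k\times\Gm^l$. Split groups are closed under connected subgroups, quotients, isogenies and abelian extensions. If $S$ is split, then $\wt S=S^+$ is semialgebraic and torsion-free, and it is not compact unless $S$ is trivial.

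A \emph{scale} of $A$ is a subgroup of $\wt A$ generated by a compact connected semialgebraic neighbourhood of $0$, defined over $R$. For instance, the scales of $\Ga$ are the groups $\bigcup_k[-ka,ka]$ with $a\in R$ positive. \emph{If $R=\R$, then $A$ has exactly one scale}, the union of all compact semialgebraic subsets of $\wt A$ defined over $\R$. Indeed, on real points each of these subsets lies in a finite sum of copies of any given neighbourhood of $0$, and this inclusion transfers to $\Omega$.

We will use two results on abelian semialgebraic groups.

\begin{fact}[{\cite[Fact\,1.3, Thms.\,3.4 and 4.5]{BEP}}]\label{generic}
A subgroup of $\wt A$ generated by a connected semialgebraic set containing $0$ is divisible and has a lattice isomorphic to some $\Z^k$.
\end{fact}

\begin{fact}[{\cite[Thm.\,1.2 and its proof]{PS}}]\label{curve}
If a semialgebraic curve $\sigma:(0,1]\to A^+$ has no limit at $0$, then the closure of $\{\sigma(s)-\sigma(t)\mid s,t\in(0,1]\}$ contains a one-dimensional torsion-free semialgebraic subgroup.
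\end{fact}

The following reduction to compact generating sets is in the spirit of \cite[Claim\,3.11]{EP}.

\begin{lemma}\label{splitpart}
For every connected open subgroup $\CW$ of $\wt A$ there is a split subgroup $S$ of $A$ such that $\CW$ is the preimage of a scale of $A/S$.
\end{lemma}
\begin{proof}
Take $S$ split of maximal dimension with $\wt S\sub\CW$. Replacing $A$ by $A/S$, we may assume that $S$ is trivial. Let $X$ be a connected generating neighbourhood. Its closure lies in $X-X$, so we may assume that $X$ is closed. We show that $X$ is compact.

Otherwise some curve in $X$ has no limit in $\wt A$, and its projection has no limit in $A^+$. The subgroup $p(\CW)$ is open, hence closed, so it contains the group given by Fact\,\ref{curve}. That group is $P^+$ for a one-dimensional algebraic subgroup $P$. Since $P^+$ is torsion-free, $P$ is $\Ga$ or $\Gm$. Now $\wt P\sub\CW+\pi_1(A^+)$, so $\wt P\cap\CW$ has countable index in $\wt P$. By Lemma\,\ref{index} we get $\wt P\sub\CW$, contrary to the choice of $S$.
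\end{proof}

Next we show that a scale is determined by any of its lattices. The degree argument at the end of the proof is that of \cite[\S4]{OP}.

\begin{lemma}\label{hull}
Let $\CV_1,\CV_2$ be scales of $A_1,A_2$, and let $f:A_1\to A_2$ be a virtual homomorphism. Let $\Delta$ be a group of $R$-points of $\CV_1$ such that $\CV_1=X+\Delta$ with $X$ small in $\CV_1$. If $\wt f(\Delta)\sub\CV_2$, then $\wt f(\CV_1)\sub\CV_2$.
\end{lemma}
\begin{proof}
By Fact\,\ref{generic}, each $\CV_i$ is a $\Q$-subspace of $\wt A_i$ to which Lemma\,\ref{rho} applies. In particular, $\Delta$ contains a lattice $\Lambda$ of $\CV_1$, with basis $\lambda_1,\dots,\lambda_r$. By Proposition\,\ref{quotient}, $K:=\CV_1/\Lambda$ is a connected Nash group with fundamental group $\Lambda$. It is the image of a compact set, so it is compact, and $\dim K=r$.

Put $\CW:=\CV_1\cap\wt f^{-1}(\CV_2)$ and fix $j$. By Lemma\,\ref{rho}, the set $\{\lambda_j/k\mid k\ge1\}$ is small in $\CV_1$ and its image is small in $\CV_2$. So it lies in a semialgebraic subset of $\CW$, which has finitely many connected components. Thus two distinct points $\lambda_j/k$ and $\lambda_j/l$ are joined by a path in $\CW$. Translating this path and multiplying it by $kl$, we obtain a path $c_j$ in $\CW$ from $0$ to a non-zero integer multiple of $\lambda_j$.

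The $c_j$ project to loops in $K$, and their sum is a semialgebraic map $(S^1)^r\to K$ which is an isomorphism on $\pi_1\otimes\Q$. By Fact\,\ref{covers}.(4) it is an isomorphism on $H^r(-;\Q)$. It is therefore onto, since $H^r$ vanishes on the complement of a point in $K$. Hence $\CV_1=\CW+\Lambda=\CW$.
\end{proof}

\section{$\K$-Nash groups}

We now introduce the data of the classification. The first three are:
\begin{itemize}
\item[(D1)] a connected algebraic group $H$ over $\K$, with centre $Z$ and derived group $D$;
\item[(D2)] a connected algebraic subgroup $N$ of $H$ \emph{over $R$}, containing $D$, such that $N/D$ is split;
\item[(D3)] a scale $\CV$ of $H/N$ which maps onto $(H/NZ)^+$.
\end{itemize}
Given these, let $\CU\sub\wt H$ be the preimage of $\CV$, and put $\CZ:=\CU\cap Z(\wt H)$.

\begin{lemma}\label{centre}
The group $\CU$ is a connected open subgroup of $\wt H$. The group $\CZ$ has a finitely generated lattice, and a subgroup of $\CZ$ is a lattice of $\CZ$ if and only if it is a lattice of $\CU$.
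\end{lemma}
\begin{proof}
Lift a generating set of $\CV$ to a semialgebraic subset of $\CU$, and translate each connected component of the lift so that it contains $e$. Add a connected generating neighbourhood of $\wt N$ and a connected neighbourhood of $e$ in $\CU$. The union generates a connected open subgroup which contains $\wt N$ and whose image in the abelian group $\CV$ has countable index. By Lemma\,\ref{index}, that subgroup is $\CU$.

The image of $\CU$ in $(H/Z)^+$ contains $(NZ/Z)^+$ and maps onto $(H/NZ)^+$. So it has finite index, and by Lemma\,\ref{index} it is all of $(H/Z)^+$. The kernel of $\CU\to(H/Z)^+$ is $\CZ$. Hence $\CZ$ meets semialgebraic subsets of $\CU$ in semialgebraic sets and, by saturation, $\CU=X\CZ$ with $X\sub\CU$ semialgebraic. The last assertion follows.

We may take $X$ symmetric, containing $e$ and generating $\CU$. Put $Y:=\CZ\cap X^3$. Then $X^2\sub XY$, so $\CU=X\langle Y\rangle$ and $\CZ=\langle Y\rangle$. Translate the connected components of $Y$ so that they contain $e$, and let $\CZ_0\sub\wt{Z^0}$ be the group they generate. The quotient $\CZ/\CZ_0$ is finitely generated. By Fact\,\ref{generic}, $\CZ_0$ is divisible and has a finitely generated lattice $\Lambda_0$. So $\CZ=\CZ_0\times\Lambda_1$ with $\Lambda_1$ finitely generated, and by saturation $\Lambda_0\times\Lambda_1$ is a lattice of $\CZ$.
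\end{proof}

Thus Lemma\,\ref{rho} provides a canonical homomorphism $\rho:\CZ\to E$ to a real vector space. The last datum is:
\begin{itemize}
\item[(D4)] a group $\Gamma$ of $R$-points of $\CZ$ which $\rho$ maps with finite kernel onto a discrete cocompact subgroup of $E$.
\end{itemize}
Equivalently, $\Gamma$ is a lattice of $\CZ$ consisting of $R$-points. By Lemma\,\ref{rho}.(3), such groups exist for every choice of (D1)--(D3). We write
\[
G(H,N,\CV,\Gamma):=\CU/\Gamma.
\]
We can now prove our main result.

\begin{theorem}\label{main}
Let $R$ be any real closed field and let $\K$ be $R$ or $R(i)$.

\noindent$(1)$ For all data \emph{(D1)--(D4)}, $G(H,N,\CV,\Gamma)$ is a connected $\K$-Nash group, with universal covering $\CU$ and fundamental group $\Gamma$.

\noindent$(2)$ Every connected $\K$-Nash group is $\K$-Nash isomorphic to one of these.

\noindent$(3)$ The $\K$-Nash homomorphisms $G(H_1,N_1,\CV_1,\Gamma_1)\to G(H_2,N_2,\CV_2,\Gamma_2)$ correspond bijectively to the virtual homomorphisms $f:H_1\to H_2$ over $\K$ such that
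\[
\wt f(\wt N_1)\sub\wt N_2\quad\text{and}\quad\wt f(\Gamma_1)\sub\Gamma_2.
\]
In particular, two such groups are isomorphic if and only if an invertible virtual homomorphism carries $N_1$ to $N_2$ and $\Gamma_1$ onto $\Gamma_2$. The scale is determined by $(H,N,\Gamma)$.
\end{theorem}
\begin{proof}
Part (1) follows from Lemma\,\ref{centre} and Proposition\,\ref{quotient}.

\smallskip
\emph{Step} 1. We prove (2). Given $G$, take $H$, $\delta$ and $\CU$ as in Theorem\,\ref{embedding}. Since $\wt D\sub\CU$, the group $\CU$ is the preimage of a connected open subgroup of $\wt{H/D}$. By Lemma\,\ref{splitpart}, there is a split subgroup $N/D$ of $H/D$ such that $\CU$ is the preimage of a scale $\CV$ of $H/N$. The equality $\CU Z(\wt H)=\wt H$ gives (D3).

The group $\Gamma:=\delta(\pi_1(G))$ is a lattice of $\CU$ consisting of $R$-points. It lies in $\CZ$, because $\Ad$ is trivial on it. So (D4) holds by Lemma\,\ref{centre}, and $\delta$ induces a $\K$-Nash isomorphism $G\to\CU/\Gamma$.

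\smallskip
\emph{Step} 2. By Proposition\,\ref{quotient}.(2), to prove (3) it suffices to show that for $f$ with $\wt f(\Gamma_1)\sub\Gamma_2$ we have
\[
\wt f(\CU_1)\sub\CU_2\iff\wt f(\wt N_1)\sub\wt N_2.
\]
Assume the left-hand side, and let $S$ be the image of $N_1$ in the abelian group $H_2/N_2$. It is isogenous to a quotient of $N_1/D_1$, so it is split. Since $\wt N_1\sub\CU_1$, we have $\wt S\sub\CV_2$. By saturation, the closed semialgebraic set $\wt S$ lies in a compact set. Hence $S$ is trivial.

\smallskip
\emph{Step} 3. Assume the right-hand side. Then $f$ induces a virtual homomorphism $H_1/N_1\to H_2/N_2$ over $R$. Let $\Delta$ be the image of $\Gamma_1$ in $\CV_1$. As $\Gamma_1$ is a lattice of $\CU_1$, we have $\CV_1=X+\Delta$ with $X$ small in $\CV_1$. As $\wt f(\Gamma_1)\sub\Gamma_2\sub\CU_2$, the image of $\Delta$ lies in $\CV_2$. By Lemma\,\ref{hull} so does the image of $\CV_1$, that is, $\wt f(\CU_1)\sub\CU_2$. Taking for $f$ the identity we get the last assertion.
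\end{proof}

Over the real numbers the scale disappears, and (D4) becomes a condition on Lie groups. In the next two statements $\wt H$ and $\wt T$ denote the usual simply connected Lie groups.

\begin{cor}\label{classical}
Let $\K$ be $\R$ or $\C$. The category of connected $\K$-Nash groups is equivalent to that of triples $(H,N,\Gamma)$ such that:
\begin{itemize}
\item[$(a)$] $H$ and $N$ are as in \emph{(D1)} and \emph{(D2)}, and $(H/NZ)(\R)$ is compact;
\item[$(b)$] $\Gamma$ is a subgroup of $Z(\wt H)$ which maps isomorphically onto a discrete cocompact subgroup of $Z(\wt H)/\wt T$, where $T:=(N\cap Z)^0$.
\end{itemize}
The morphisms are those of Theorem\,\ref{main}.$(3)$. The group $T$ is split, and the underlying locally $\K$-Nash group of $(H,N,\Gamma)$ is $\wt H/\Gamma$.
\end{cor}
\begin{proof}
The only scale of $H/N$ is the union of the compact sets defined over $\R$, so $\CU$ contains all the real points of $\wt H$. If (D3) holds, then $(H/NZ)^+$ is compact by saturation. Conversely, if this group is compact, it is the image of a compact set, because a surjective homomorphism of connected Lie groups is open.

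The group $(Z\cap D)^0$ lies in the radical of the linear group $D$, which is unipotent, and $T/(T\cap D)$ embeds in $N/D$. So $T$ is split.

We claim that the small subsets of $\CZ$ are those contained in some $C\wt T$, with $C\sub Z(\wt H)$ compact and defined over $\R$. These sets are semialgebraic and lie in $\CZ$. Conversely, let $Y\sub\CZ$ be semialgebraic over $\R$. Its image in $H/N$ is relatively compact. The morphism $Z/T\to H/N$ is finite, so the image of $Y$ in $Z/T$ is relatively compact too. As the homomorphism $Z(\wt H)\to Z/T$ is open on real points, the latter image lies in the image of some $C$. The kernel of this homomorphism is a countable union of cosets of $\wt T$ by real points. By saturation, $Y\sub C\wt T$ for a larger $C$.

Hence $\Gamma$ is a lattice of $\CZ$ if and only if, on real points, it maps with finite kernel onto a discrete cocompact subgroup of $Z(\wt H)/\wt T$. The kernel is then trivial, because $\wt T$ is torsion-free.
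\end{proof}

For $\K=\R$ and $H$ abelian, the following amounts to the criterion in \cite{BCH}.

\begin{cor}\label{which}
Let $\K$ be $\R$ or $\C$. A connected locally $\K$-Nash group $\wt H/\Gamma$ underlies a $\K$-Nash group if and only if there is a split real algebraic subgroup $T$, with $(Z\cap D)^0\sub T\sub Z$, such that $\Gamma$ maps isomorphically onto a discrete cocompact subgroup of $Z(\wt H)/\wt T$.
\end{cor}
\begin{proof}
The condition is invariant under isogenies, so it is necessary by Theorem\,\ref{local} and Corollary\,\ref{classical}. Conversely, given $T$, we must find $N$ as in $(a)$ with $(N\cap Z)^0=T$.

The abelian group $Q:=H/DZ$ is linear, so the largest connected linear subgroup of $H/D$ maps onto it. That subgroup is the product of a vector group and a torus, so it has a connected subgroup $B$ mapping isogenously onto $Q$. Let $S$ be the largest split real subgroup of $B$, and let $N$ be the preimage in $H$ of $S\cdot(TD/D)$. Then $N/D$ is split, and $H/NZ$ is isogenous to the compact torus $B/S$. Since $S\to Q$ has finite kernel, $(N\cap Z)^0=(TD\cap Z)^0=T$.
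\end{proof}

\begin{remark}
1) The subgroup $N$ is needed already in dimension one. For each real line $N\neq\R$ in $\C$, the triple $(\Ga,N,\Z)$ defines a $\C$-Nash group with underlying locally $\C$-Nash group $\C/\Z$. The only virtual automorphisms of $\Ga$ preserving $\Z$ are $\pm1$, so these $\C$-Nash groups are pairwise non-isomorphic.

\noindent2) The scale cannot be replaced by a condition on the rank of $\Gamma$. Let $\varepsilon\in R$ be a non-zero infinitesimal, and let $\Gamma\sub(\Ga\times\Gm)^+$ be generated by $(1,2)$ and $(\varepsilon,1)$. This group is discrete of rank two. Suppose that it is a lattice of a scale $\CV$. By Lemma\,\ref{hull}, $\CV$ lies in the scale generated by $[-1,1]\times[1/2,2]$, on which the standard part $\st$ is defined. The homomorphism $\st(x)-\log_2\st(y)$ is bounded on small sets and vanishes on $\Gamma$, so it vanishes on $\CV$. The standard part of a path in $\CV$ from $(0,1)$ to $(1,2)$ is then an infinite semialgebraic subset of the graph of $2^x$, which is impossible.

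\noindent3) Connectedness is not a serious restriction. An arbitrary $\K$-Nash group is the same as an abstract extension of a finite group by the $R$-points of a connected one, in which conjugations are $\K$-Nash automorphisms. Theorem\,\ref{main}.(3) lists these automorphisms.
\end{remark}

\end{document}
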